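# Ergodic BSDEs and ergodic control for hypoelliptic stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve ergodic backward SDEs, and the associated Hamilton–Jacobi–Bellman (HJB) equations, for parabolic SPDEs that are neither contractive nor driven by non-degenerate noise. The only non-degeneracy assumed is that the Malliavin derivative of the solution has dense range. We show that the ergodic BSDE is then solvable for every Lipschitz driver if and only if the uncontrolled equation has a unique invariant measure. The solution is unique, is of class $C^1$, and governs the large-time behaviour of the finite-horizon problem. For smooth drivers the convergence is exponential and the optimally controlled system has a spectral gap. The results cover the 2D Navier–Stokes equations at any viscosity, with noise and control acting on four Fourier modes.

## 1. Introduction

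Let $X^x$ solve
$$dX_t=(AX_t+F(X_t))\,dt+G\,dW_t,\qquad X_0=x, \tag{1.1}$$
in a Hilbert space $H$. The ergodic BSDE asks for processes $Y,Z$ and a number $\lambda$ such that
$$Y_t=Y_T+\int_t^T[\psi(X^x_s,Z_s)-\lambda]\,ds-\int_t^T Z_s\,dW_s,\qquad 0\le t\le T<\infty. \tag{1.2}$$
When $Y=v(X^x)$, this is the probabilistic form of the ergodic HJB equation
$$\mathscr L v+\psi(x,G^*\nabla v)=\lambda, \tag{1.3}$$
where $\mathscr L$ is the generator of (1.1). Its solution gives the value and the optimal feedback of long-run average control problems.

### Previous results

The infinite-dimensional theory rests on one of two mechanisms.

* **Contraction.** Fuhrman, Hu and Tessitore [FHT] allow any $G$, but require $A+F$ to be strictly dissipative. Guatteri and Tessitore [GT] treat degenerate multiplicative noise and concave $\psi$, assuming that solutions driven by the same noise approach each other exponentially in mean. The recent path-dependent theory [LLT] also assumes dissipativity.
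* **Smoothing.** Debussche, Hu and Tessitore [DHT] allow a bounded Lipschitz $F$ with arbitrary Lipschitz constant, but require $G$ to be invertible. They point out that this is essential for their gradient estimate. In that setting Hu, Madec and Richou [HMR] proved exponential convergence of the finite-horizon problem. See also [GM, HL].

Neither mechanism is available for the basic models in which noise acts on a few degrees of freedom and is spread by the dynamics. The main example is the Navier–Stokes equation with four forced modes. Its *uncontrolled* dynamics is understood through the work of Mattingly and Pardoux [MP] and Hairer and Mattingly [HM1, HM2].

Finite-horizon HJB equations for Navier–Stokes are studied in [DPD, GSS]. With four forced modes, the only result on (1.3) known to me concerns the Hamiltonian that the Hopf–Cole transform linearizes. This is the multiplicative ergodic theorem of Nersesyan, Peng and Xu [NPX], proved for potentials in $C_b^1$ and without a rate.

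### What is new

We remove contraction and non-degeneracy of the noise simultaneously, for general drivers, with no convexity or smallness assumption.

* Theorem 1 gives a necessary and sufficient condition for solvability, together with uniqueness, regularity and large-time asymptotics.
* Corollary 2 solves the ergodic control problem.
* Theorem 3 treats unbounded controls with quadratic cost. It gives a multiplicative ergodic theorem with an exponential rate, and allows unbounded costs such as the enstrophy.
* Theorem 4 applies these results to Navier–Stokes, and to the heat equation with both localized noise (as in [FHT]) and a non-monotone reaction term (as in [DHT]).

### Method

Hypoelliptic gradient estimates use anticipating shifts of the noise, which cannot be inserted into a BSDE. We use them only for the uncontrolled semigroup $P_\delta$, to show that it is compact on a weighted Lipschitz space for arbitrarily small $\delta$. We then observe that the nonlinear semigroup differs from $P_\delta$ by $O(\sqrt\delta)$ *in Lipschitz seminorm*, however degenerate the noise is. These two facts give a Lasota–Yorke inequality for the nonlinear semigroup. A Doeblin inequality, uniform over all bounded adapted drifts, closes the argument.

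Compensating a compact derivative by a shift of the noise is an idea from [HM1]. That dense range suffices for this is used in [KNS] and, for Gaussian noise, in [LLS]. The seminorms in Section 5 are modelled on [HM2, HM3].

### Scope

As in [FHT, DHT], controls act through $G$. We require $\psi$ to be locally Lipschitz in $x$, whereas [DHT] state their results for measurable $\psi$. For non-smooth drivers we prove only a polynomial rate. General quadratic drivers are not treated.

## 2. Setting and results

Let $H$ and $\Xi$ be separable real Hilbert spaces and let $G\in L(\Xi,H)$. Let $W$ be a cylindrical Wiener process on $\Xi$, with its augmented filtration. We assume that (1.1) has unique continuous adapted solutions with the usual flow property, and we set $P_tf(x)=\mathbb Ef(X^x_t)$.

For deterministic $k\in L^2(0,t;\Xi)$, let $X^{x,k}$ be the solution driven by $W+\int_0^\cdot k$. Put
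$$V_r(x)=e^{r|x|^2},\qquad V_r(x,y)=\max(V_r(x),V_r(y)).$$

**(H1) Moments.** There are $\eta>0$ and $\kappa\in(0,1]$ such that, for all $t\le1$, $p<\infty$ and $s>0$,
$$\mathbb EV_\eta(X_t^x)\le CV_{\eta e^{-\kappa t}}(x),\qquad \Big\|\sup_{t\le1}|X^x_t|\Big\|_{L^p}\le C_{p,s}V_s(x),$$
$$\Big\|\sup_{t\le1}|X^x_t-X^y_t|\Big\|_{L^p}\le C_{p,s}|x-y|V_s(x,y).$$

**(H2) Parabolic regularity.** For each $t\in(0,1]$ we have $X^x_t=\Phi(x,\omega)$. Here $\omega$ is a measurable function of $W|_{[0,t]}$ with values in a separable Banach space $E$. Replacing $W$ by $W+\int k$ turns $\omega$ into $\omega+Ik$, where $I$ is a bounded linear operator. Moreover:

* $\Phi:H\times E\to H$ is continuous and Gâteaux differentiable. It maps the product of a bounded set and a compact set to a relatively compact set.
* $J(x,w)=D_x\Phi(x,w)$ is a compact operator, norm-continuous in $(x,w)$.
* The Malliavin derivative $\mathcal A(x,w)=D_w\Phi(x,w)I$ is strongly continuous in $(x,w)$.
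* For constant $e\in\Xi$, $(X^{x,e}_t-X^x_t)/t\to Ge$ in $L^2(\Omega;H)$ as $t\to0$.

**(H3) Hypoellipticity.** For each $x$ and $t\in(0,1]$, the range of $\mathcal A(x,\omega)$ is almost surely dense in $H$.

The driver $\psi:H\times\Xi\to\mathbb R$ is assumed to satisfy, for some $K\ge1$ and $m\ge0$,
$$|\psi(x,z)-\psi(y,z')|\le K|z-z'|+K(1+|x|+|y|)^m(1+|z|)|x-y|. \tag{D}$$
We call $\psi$ *smooth* if it is also differentiable in $z$, with
$$|\psi_z(x,z)-\psi_z(y,z')|\le K|z-z'|+K(1+|x|+|y|)^m|x-y|.$$

For $f:H\to\mathbb R$ define
$$|f|_r=\sup\frac{|f|}{V_r},\qquad [f]_r=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|V_r(x,y)},\qquad \|f\|_r=|f|_r+[f]_r.$$
Let $\mathcal L_r=\{f:\|f\|_r<\infty\}$ and $\mathcal L=\bigcap_{r>0}\mathcal L_r$. Put $\bar r=\eta/16$, and let $\mathcal C$ be the space of continuous $f$ with $|f|_{\bar r}<\infty$. Throughout, $C^1$ means continuously Fréchet differentiable.

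A *Markov solution* of (1.2) is a pair $(v,\lambda)\in\mathcal C\times\mathbb R$ such that, for every $x$, the process $Y=v(X^x)$ satisfies (1.2) with some predictable $Z$ that is square integrable on each $\Omega\times(0,T)$.

A *mild solution* of (1.3) is a pair $(v,\lambda)$ with $v\in\mathcal L\cap C^1$ and
$$v=P_tv+\int_0^tP_s[\psi(\cdot,G^*\nabla v)-\lambda]\,ds\qquad(t\ge0).$$

For $\phi\in\mathcal C$, the solution of the finite-horizon HJB equation is $S_t\phi(x)=Y_0$, where
$$Y_\tau=\phi(X_t^x)+\int_\tau^t\psi(X^x_s,Z_s)\,ds-\int_\tau^tZ_s\,dW_s. \tag{2.1}$$

**Theorem 1.** *Assume (H1)–(H3). Equation (1.2) has a Markov solution for every $\psi$ satisfying (D) if and only if $(P_t)$ has a unique invariant probability measure. In that case the following hold for every such $\psi$ and every $r\in(0,\bar r]$.*

*(i) The Markov solution $(v,\lambda)$ is unique up to adding a constant to $v$. One has $v\in\mathcal L\cap C^1$ and $Z=G^*\nabla v(X^x)$. It is also the unique mild solution of (1.3), in the same sense.*

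*(ii) For every $\phi\in\mathcal C$ there is a constant $c_\phi$ such that*
$$\mathcal E_t:=S_t\phi-\lambda t-v-c_\phi\longrightarrow0\qquad(t\to\infty),$$
*uniformly on bounded sets. If $\phi\in\mathcal L$, then $S_t\phi\in C^1$ for $t>0$, $\|\mathcal E_t\|_r\to0$, and $|\mathcal E_t|_r\le Ct^{-\alpha}$ for some $\alpha>0$.*

*(iii) If $\psi$ is smooth, there is $\gamma>0$ such that $\|\mathcal E_t\|_r\le C_\phi e^{-\gamma t}$ for all $\phi\in\mathcal L$. Moreover, let $b=\psi_z(\cdot,G^*\nabla v)$, and let $P^b_t$ be the semigroup of the closed-loop equation*
$$dX=(AX+F(X)+Gb(X))\,dt+G\,dW,$$
*solved weakly by Girsanov's theorem. It has a unique invariant probability measure $\mu_b$, and*
$$\|P_t^bf-\mu_b(f)\|_r\le Ce^{-\gamma t}[f]_r\qquad(t\ge1).$$

For a predictable $\Xi$-valued process $\beta$, write
$$\rho_t(\beta)=\exp\Big(\int_0^t\beta\,dW-\frac12\int_0^t|\beta|^2ds\Big),$$
and let $\mathbb E^\beta$ denote expectation with this density. Under this law $X^x$ has the additional drift $G\beta$.

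Let $U$ be a compact metric space. Let $L:H\times U\to\mathbb R$ and $R:H\times U\to\Xi$ be continuous, with $R$ bounded and
$$|L(x,a)-L(y,a)|+|R(x,a)-R(y,a)|\le C(1+|x|+|y|)^m|x-y|.$$
A predictable $U$-valued control $a$ has cost
$$\mathcal J(x,a)=\limsup_{T\to\infty}\frac1T\,\mathbb E^{R(X^x,a)}\int_0^TL(X^x_t,a_t)\,dt.$$

**Corollary 2.** *Assume (H1)–(H3) and uniqueness of the invariant measure. Let $(v,\lambda)$ be the solution for $\psi(x,z)=\min_a\{L(x,a)+\langle z,R(x,a)\rangle\}$. Then $\min_a\mathcal J(x,a)=\lambda$ for every $x$. Any measurable feedback that attains the minimum in $\psi(x,G^*\nabla v(x))$ is optimal. If $\psi$ is smooth, the resulting dynamics is the exponentially mixing process of Theorem 1(iii).*

**Theorem 3.** *Assume (H1)–(H3), and that the invariant measure is unique and has full support. Let $\ell\ge0$ satisfy $|\ell(x)-\ell(y)|\le C(1+|x|+|y|)^m|x-y|$, and put*
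$$T_tf(x)=\mathbb E\big[e^{-\int_0^t\ell(X^x_s)ds}f(X_t^x)\big].$$
*There are $\lambda\in\mathbb R$, $\gamma>0$, a strictly positive $h\in\mathcal L\cap C^1$ and a probability measure $\hat\mu$ such that*
$$\|e^{\lambda t}T_tf-\hat\mu(f/h)\,h\|_{\bar r}\le Ce^{-\gamma t}\|f\|_{\bar r}\qquad(t\ge1). \tag{2.2}$$
*With $v=-\log h$, the triple $(v(X^x),G^*\nabla v(X^x),\lambda)$ solves (1.2) for $\psi=\ell(x)-\frac12|z|^2$. The minimum of*
$$\limsup_{T\to\infty}\frac1T\,\mathbb E^a\int_0^T\Big(\ell(X^x_t)+\frac12|a_t|^2\Big)dt$$
*over all $\Xi$-valued $a$ for which $\rho(a)$ is a martingale equals $\lambda$. It is attained by $a=-G^*\nabla v(X^x)$.*

**Theorem 4.** *The following equations satisfy (H1)–(H3) and have a unique invariant measure, which has full support. All the results above therefore apply to them.*

*(a) The vorticity equation on $\mathbb T^2$, in the space of mean-zero $L^2$ functions, for any $\nu>0$:*
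$$\begin{aligned}dX={}&(\nu\Delta X-u(X)\cdot\nabla X)\,dt+\sin\xi_1\,dW^1+\cos\xi_1\,dW^2\\&+\sin(\xi_1+\xi_2)\,dW^3+\cos(\xi_1+\xi_2)\,dW^4.\end{aligned}$$
*Here $u(X)$ is the velocity given by the Biot–Savart law.*

*(b) The equation $dX=(\partial_\xi^2X+f(X))\,dt+\mathbf 1_O\,dW$ in $L^2(0,1)$, with Dirichlet boundary conditions and space-time white noise. Here $O$ is any nonempty open subinterval and $f$ is any function in $C^1_b(\mathbb R)$.*

For instance, in (a) the enstrophy cost $|x|^2+\frac12|a|^2$ with controls $|a|\le M$ gives a smooth driver. The unconstrained problem is covered by Theorem 3. Section 9.3 shows that (H3) cannot be dropped from Theorem 1.

## 3. Preliminaries

Sections 3–8 assume (H1)–(H3). Constants may depend on the equation, the driver and the weight exponents.

For locally Lipschitz $f$, let
$$|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.$$
Integration along segments gives $[f]_r=\sup|\nabla f|/V_r$. Put $\operatorname{osc}_rf=\inf_c|f-c|_r$. Since $\int_0^ae^{r\sigma^2}d\sigma\le C_re^{ra^2}$, we have
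$$\operatorname{osc}_rf\le|f-f(0)|_r\le\min(2\operatorname{osc}_rf,\ C[f]_r). \tag{3.1}$$

Write $r(t)=re^{-\kappa t}$. For $r\le2\bar r$ and $t\le1$, (H1) and Jensen's inequality give $\|V_r(X^x_t)\|_{L^8}\le CV_{r(t)}(x)$. By Hölder's inequality, for every $s>0$ and uniformly in $t\le1$,
$$\begin{aligned}\|f(X_t^x)\|_{L^4}&\le C|f|_rV_{r(t)}(x),\\ \|f(X_t^x)-f(X_t^y)\|_{L^4}&\le C_s[f]_r|x-y|V_{r(t)+s}(x,y).\end{aligned} \tag{3.2}$$

A *drift* will mean a predictable process $\beta$ with $|\beta|\le K$.

**Lemma 5.** *For $r\le2\bar r$ there are $B\ge1$ and $C$ such that, for all drifts $\beta$, all $n\in\mathbb N$ and all $t\ge0$,*
$$\mathbb E^\beta V_r(X^x_n)\le2^{-n}V_r(x)+B,\qquad \mathbb E^\beta V_r(X^x_t)\le CV_r(x).$$
*The laws of $X_t^x$ under all drifts, with $t\ge1$ and $x$ in a bounded set, form a tight family.*

*Proof.* Over an interval of length $t\le1$, the Girsanov density has conditional second moment at most $e^{K^2}$. Hence
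$$\mathbb E^\beta[f(X_{\tau+t})\mid\mathcal F_\tau]\le e^{K^2/2}(P_tf^2)^{1/2}(X_\tau).$$
For $f=V_r$ the right side is at most $CV_{r(t)}(X_\tau)$. Also $CV_{r(1)}\le\frac12V_r+\frac B2$ for $B$ large. Iteration gives the moment bounds.

By (H2) and tightness of the law of $\omega$, the family $\{P_t(x,\cdot):|x|\le N\}$ is tight for each $N$ and each $t\in(0,1]$. The moment bound places the process in a large ball, with high probability, one time unit before the final time. Now apply the displayed inequality to the indicator of the complement of a compact set. ∎

In particular, $(P_t)$ has an invariant measure, and every invariant measure satisfies $\mu(V_r)\le B$.

We call $g$ a *$t$-average of $f$* if for each $x$ there is a drift $\beta^x$ with $g(x)=\mathbb E^{\beta^x}f(X^x_t)$. No regularity in $x$ is required. By Lemma 5, uniformly in $t\ge0$ and $c\in\mathbb R$,
$$|g-c|_r\le C|f-c|_r. \tag{3.3}$$

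We use three standard facts about Lipschitz BSDEs [EPQ, FT].

1. Consider a BSDE on $[0,t]$, $t\le1$, with terminal value $\zeta$ and a driver $g(\tau,z)$ that is $K$-Lipschitz in $z$. For $p\in\{2,4\}$, if the right side below is finite, it has a unique solution, and
$$\Big\|\Big(\int_0^t|Z|^2d\tau\Big)^{1/2}\Big\|_{L^p}\le C_K\Big(\|\zeta\|_{L^p}+\Big\|\Big(\int_0^t|g(\tau,0)|^2d\tau\Big)^{1/2}\Big\|_{L^p}\Big). \tag{3.4}$$
2. The family $(S_t)$ is a semigroup on $\mathcal C$ that commutes with adding constants, and $Y_\tau=S_{t-\tau}\phi(X^x_\tau)$ in (2.1). Thus $(v,\lambda)$ is a Markov solution exactly when $S_tv=v+\lambda t$ for all $t$.
3. Linearizing the driver in $z$ shows that $S_t\phi-S_t\tilde\phi$ is a $t$-average of $\phi-\tilde\phi$. Similarly, for each $x$ there is a drift $\beta$ with
$$S_t\phi(x)=\mathbb E^\beta\Big[\phi(X^x_t)+\int_0^t\psi(X^x_\tau,0)\,d\tau\Big]. \tag{3.5}$$

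## 4. The uncontrolled semigroup is compact

**Proposition 6.** *Let $t\in(0,1]$ and $r\le\bar r$. If $(f_n)$ is bounded in $\mathcal L_r$ and tends to $0$ pointwise, then $\|P_tf_n\|_r\to0$. Consequently $P_t$ is compact on $\mathcal L_r$, it maps $\mathcal L$ into $C^1$, and for every $\varepsilon>0$,*
$$[P_tf]_r\le\varepsilon[f]_r+C_{t,\varepsilon}\operatorname{osc}_rf. \tag{4.1}$$

*Proof.* **Step 1: a local estimate.** Fix $x_0\in H$ and $\varepsilon>0$. Choose a compact set $\mathcal K\subset E$ with $\mathbb P(\omega\notin\mathcal K)\le\varepsilon^2$, such that $\mathcal A(x_0,w)$ has dense range for all $w\in\mathcal K$. Let $N=1+\max_{\mathcal K}|\Phi(x_0,\cdot)|$.

For $w\in\mathcal K$, compactness of $J$ and density of the range give a finite-rank operator $Q_w:H\to L^2(0,t;\Xi)$ with
$$\|J(x_0,w)-\mathcal A(x_0,w)Q_w\|<\varepsilon e^{-rN^2}.$$
By (H2), this inequality persists near $(x_0,w)$ with the same $Q_w$. Apply the mean value inequality. For $x,y$ near $x_0$ and $w'$ in a ball $O_w$ around $w$, it gives
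$$|\Phi(y,w')-\Phi(x,w'+IQ_w(y-x))|\le\varepsilon e^{-rN^2}|x-y|. \tag{4.2}$$
We may also assume that both points on the left have norm at most $N$.

Cover $\mathcal K$ by finitely many balls $O_{w_j}$. Choose Lipschitz functions $\chi_j\ge0$ supported in these balls, with sum at most $1$ everywhere and equal to $1$ on $\mathcal K$. Put $k_j=Q_{w_j}(y-x)$. The Cameron–Martin formula gives
$$\begin{aligned}P_tf(y)-P_tf(x)={}&\mathbb E\Big[\Big(1-\sum_j\chi_j(\omega)\Big)\big(f(X^y_t)-f(X^x_t)\big)\Big]\\&+\sum_j\mathbb E\big[\chi_j(\omega)\big(f(\Phi(y,\omega))-f(\Phi(x,\omega+Ik_j))\big)\big]\\&+\sum_j\mathbb E\big[\big(\chi_j(\omega-Ik_j)\rho_t(k_j)-\chi_j(\omega)\big)f(X^x_t)\big].\end{aligned}$$

Bound the first line by Cauchy–Schwarz and (3.2), and the second by (4.2). In the third line, the factor multiplying $f(X^x_t)$ has $L^2$ norm $O(|x-y|)$. Hence, for $x$ in a neighbourhood of $x_0$,
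$$|\nabla P_tf|(x)\le C(x_0)\,\varepsilon[f]_r+C(x_0,\varepsilon,t)\|f(X^x_t)\|_{L^2}.$$

If $x_n\to x_0$, then $f_n(X_t^{x_n})\to0$ almost surely, because the $f_n$ are locally equi-Lipschitz. By (3.2) the convergence also holds in $L^2$. Since $\varepsilon$ was arbitrary, $|P_tf_n|+|\nabla P_tf_n|\to0$ uniformly on compact sets.

**Step 2: convergence in norm.** Let $g\in\mathcal L_r$. Write $|g(X^y_{t/2})-g(X^x_{t/2})|$ as a difference quotient of $g$ times $|X^y_{t/2}-X^x_{t/2}|$. The difference quotients are bounded in $L^4$. Cauchy–Schwarz, (H1) and the reverse Fatou lemma therefore give, for $|x|\le N$,
$$|P_{t/2}g|(x)+|\nabla P_{t/2}g|(x)\le C_N\big\|(|g|+|\nabla g|)(X^x_{t/2})\big\|_{L^2}.$$

Take $g=P_{t/2}f_n$. By Step 1, (3.2) and tightness of $\{P_{t/2}(x,\cdot):|x|\le N\}$, the right side tends to $0$ uniformly for $|x|\le N$. By (3.2), the sequence $(P_tf_n)$ is bounded in $\mathcal L_q$ for some $q<r$, which controls the region $|x|>N$. Thus $\|P_tf_n\|_r\to0$.

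**Step 3: consequences.** A bounded sequence in $\mathcal L_r$ has a subsequence converging pointwise to an element of $\mathcal L_r$. So $P_t$ is compact.

If (4.1) failed, there would be functions $f_n$ with $f_n(0)=0$, $[f_n]_r=1$, $\operatorname{osc}_rf_n\to0$ and $[P_tf_n]_r\ge\varepsilon$. This contradicts Step 2.

Finally, let $f\in\mathcal L$. Finite-dimensional projection and mollification give smooth functions $f_n\to f$ pointwise, bounded in $\mathcal L_r$. The directional derivative of $P_tf_n$ is $\mathbb E\langle\nabla f_n(X^x_t),J(x,\omega)h\rangle$. Uniformly in $|h|\le1$, the integrand is almost surely continuous in $x$ and locally bounded in $L^4$. Hence $P_tf_n\in C^1$. Since $C^1\cap\mathcal L_r$ is closed in $\mathcal L_r$, we get $P_tf\in C^1$. ∎

**Proposition 7.** *If the invariant measure $\mu$ is unique, then for each $r\le\bar r$ there is $\gamma_0>0$ such that*
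$$\|P_nf-\mu(f)\|_r\le Ce^{-\gamma_0n}[f]_r\qquad(n\in\mathbb N).$$

*Proof.* By compactness and (3.1), it suffices to show that $P_1$ has no eigenvalue of modulus at least $1$ on the complexification of $\{f\in\mathcal L_r:\mu(f)=0\}$.

Suppose it has one. On the finite-dimensional eigenspace, $(P_t)$ acts as a continuous matrix semigroup. So there is $f\ne0$ with $\mu(f)=0$ and $P_tf=e^{zt}f$, where $\operatorname{Re}z\ge0$. By Lemma 5, $f$ is bounded. Therefore $z=i\vartheta$ with $\vartheta$ real.

By tightness and uniqueness, $T^{-1}\int_0^TP_t(x,\cdot)\,dt\to\mu$ weakly. If $\vartheta=0$, this gives $f=\mu(f)=0$. So $\vartheta\neq0$.

Averaging the inequality $|f|\le P_t|f|$ gives $|f|\le\mu(|f|)$. We may therefore normalize so that $|f|\le1$, with equality on $\operatorname{supp}\mu$. For $x\in\operatorname{supp}\mu$, equality in the triangle inequality forces $f(X_t^x)=e^{i\vartheta t}f(x)$ almost surely. Thus $P_tf^j=e^{ij\vartheta t}f^j$ on the support, for every $j\ge1$.

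The functions vanishing on the support form a closed invariant subspace of $\mathcal L_r$. Choose $t\in(0,1]$ with $\vartheta t/\pi$ irrational. On the quotient space, the compact operator $P_t$ then has infinitely many eigenvalues of modulus one, which is impossible. ∎

## 5. A Doeblin inequality for all drifts

Assume that the invariant measure is unique. Fix $r\le\bar r$ and omit it from the notation. For $n\ge1$ put
$$\theta_n=\frac{e^{-K^2n}}{16(B+1)},\qquad \mathcal O_n(f)=\sup_{x,y}\frac{|f(x)-f(y)|}{2+\theta_nV(x)+\theta_nV(y)}.$$
If $\mathcal O_n(f)=1$, then $|f-c|\le1+\theta_nV$ for $c=\sup(f-1-\theta_nV)$. It follows that
$$\tfrac12\operatorname{osc}f\le\mathcal O_n(f)\le\theta_n^{-1}\operatorname{osc}f. \tag{5.1}$$

**Lemma 8.** *There is a constant $C_1$, independent of $n$, such that every $n$-average $g$ of $f\in\mathcal L_r$ satisfies*
$$\mathcal O_n(g)\le(1-\theta_n)\mathcal O_n(f)+C_1\theta_ne^{-\gamma_0n}[f].$$

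The error term carries the same small factor $\theta_n$ as the gain. This is why no smallness of $K$ will be needed.

*Proof.* Write $\theta=\theta_n$. Normalize so that $\mathcal O_n(f)=1$ and $|f|\le1+\theta V$. Let $\tilde f$ be $f$ truncated to $[-1,1]$. Then $|f-\tilde f|\le\theta V$ and $[\tilde f]\le[f]$.

Fix $x,y$ and set
$$\Sigma=V(x)+V(y),\qquad \Gamma=\mathbb E^{\beta^x}(1-\tilde f)(X^x_n)+\mathbb E^{\beta^y}(1+\tilde f)(X_n^y)\ge0.$$
Lemma 5 gives $g(x)-g(y)\le2-\Gamma+\theta(\Sigma/2+2B)$. Since $\theta\le\frac14$,
$$g(x)-g(y)-(1-\theta)(2+\theta\Sigma)\le\theta(2B+2-\Sigma/4)-\Gamma. \tag{5.2}$$

If $\Sigma\ge8(B+1)$, the right side is nonpositive. Otherwise Proposition 7 gives
$$|P_n\tilde f(x)-P_n\tilde f(y)|\le d:=Ce^{-\gamma_0n}[f].$$
If $d>1$, the right side of (5.2) is at most $(2B+2)\theta d$.

If $d\le1$, one of the variables $(1-\tilde f)(X_n^x)$ and $(1+\tilde f)(X_n^y)$ has $\mathbb P$-mean at least $\frac12$. Call it $\zeta$, and let $\beta$ be the corresponding drift. Since $0\le\zeta\le2$,
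$$\tfrac14\le(\mathbb E\zeta)^2\le\mathbb E[\rho_n(\beta)\zeta]\,\mathbb E[\zeta/\rho_n(\beta)]\le2e^{K^2n}\,\mathbb E^\beta\zeta.$$
Thus $\Gamma\ge e^{-K^2n}/8=(2B+2)\theta$, and the right side of (5.2) is again nonpositive.

Divide (5.2) by $2+\theta\Sigma$ to conclude. ∎

**Lemma 9.** *Let $f_0,f_1,\ldots\in\mathcal L_r$ and $a\ge0$. Suppose that, for all $j\ge0$ and $n\ge1$:*

1. *$[f_{j+1}]\le\frac12[f_j]+C_*(\operatorname{osc}f_j+a)$;*
2. *there is an $n$-average $g$ of $f_j$ with $|f_{j+n}-g|_r\le an$.*

*Then $[f_j]\le C(e^{-\gamma j}[f_0]+a)$. The constants $C$ and $\gamma>0$ depend on the sequence only through $C_*$.*

*Proof.* Condition 2 and (3.3) give $\operatorname{osc}f_{j+i}\le C\operatorname{osc}f_j+ai$. Iterating condition 1 and using (5.1), we get
$$[f_{j+n}]\le2^{-n}[f_j]+C_2\mathcal O_n(f_j)+C(n)a,$$
with $C_2$ independent of $n$. Let $\sigma=\theta_n/(2C_2)$ and $\mathcal N(f)=\mathcal O_n(f)+\sigma[f]$. Lemma 8 yields
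$$\mathcal N(f_{j+n})\le\Big(1-\frac{\theta_n}2\Big)\mathcal O_n(f_j)+\big(2C_1C_2e^{-\gamma_0n}+2^{-n}\big)\sigma[f_j]+C(n)a.$$
Fix $n$ so that $2C_1C_2e^{-\gamma_0n}+2^{-n}\le\frac12$. Then
$$\mathcal N(f_{j+n})\le(1-\theta_n/2)\mathcal N(f_j)+Ca.$$
By (3.1) and (5.1), $\mathcal N$ is equivalent to $[\,\cdot\,]$. This proves the claim along multiples of $n$. Condition 1 handles the remaining indices. ∎

## 6. The nonlinear semigroup

The next estimate replaces the Bismut–Elworthy formula used in [DHT]. It needs no non-degeneracy.

**Lemma 10.** *Let $r\le2\bar r$, $s>0$, $t\le1$ and $\phi\in\mathcal L_r$. Let $Z^x$ be the process in (2.1). With constants independent of $t$,*
$$\|Z^x-Z^y\|_{L^2(\Omega\times(0,t))}\le C_s(1+[\phi]_r)|x-y|V_{r(t)+s}(x,y), \tag{6.1}$$
$$[S_t\phi-P_t\phi]_{r(t)+s}\le C_s\sqrt t\,(1+[\phi]_r). \tag{6.2}$$

*Proof.* We may assume $\phi(0)=0$, so that $|\phi|_r\le C[\phi]_r$. By (3.4), (3.2) and (H1),
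$$\Big\|\Big(\int_0^t|Z^x|^2d\tau\Big)^{1/2}\Big\|_{L^4}\le C_s(1+[\phi]_r)V_{r(t)+s/2}(x).$$
By (D), (H1) and Hölder's inequality, the $L^2(\Omega\times(0,t))$ norm of $\psi(X^x,Z^x)-\psi(X^y,Z^x)$ is then bounded by the right side of (6.1). Applying (3.4) with $p=2$ to the difference of the two BSDEs proves (6.1).

It follows that $\psi(X^x,Z^x)-\psi(X^y,Z^y)$ obeys the same bound. Since
$$S_t\phi(x)-P_t\phi(x)=\mathbb E\int_0^t\psi(X^x_\tau,Z^x_\tau)\,d\tau,$$
Cauchy–Schwarz gives (6.2). ∎

Together with (3.2), this gives
$$[S_t\phi]_{r(t)+s}\le C_s(1+[\phi]_r)\qquad(t\le1). \tag{6.3}$$
In particular, $S_t\mathcal L\subset\mathcal L$.

**Proposition 11 (nonlinear Lasota–Yorke inequality).** *For $r\le\bar r$ and $\phi\in\mathcal L_r$,*
$$[S_1\phi]_r\le\tfrac12[\phi]_r+C(1+\operatorname{osc}_r\phi).$$

*Proof.* Let $r'=re^{\kappa/4}\le2\bar r$ and $\delta\le\frac12$. Then $r'e^{-\kappa(1-\delta)}\le re^{-\kappa/4}<r$. Write $S_1=S_{1-\delta}S_\delta$. By (6.3) and then (6.2),
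$$[S_1\phi]_r\le C(1+[S_\delta\phi]_{r'})\le C'\big(1+[P_\delta\phi]_r+\sqrt\delta\,[\phi]_r\big),$$
where $C'$ does not depend on $\delta$. First choose $\delta$ with $C'\sqrt\delta\le\frac14$. Then apply (4.1) with $\varepsilon=1/(4C')$. ∎

We also need a linear version. Call a $t$-average, $t\le1$, *regular* if its drifts satisfy, for every $s>0$,
$$\|\beta^x-\beta^y\|_{L^2(\Omega\times(0,t))}\le M_s|x-y|V_s(x,y). \tag{6.4}$$

**Lemma 12.** *Assume that the invariant measure is unique, and let $r\le\bar r$. Let $(w_t)_{t\ge0}$ be a family with $w_0\in\mathcal L_r$, such that $w_{\tau+t}$ is a $t$-average of $w_\tau$ for all $\tau,t\ge0$. Suppose that these averages are regular for $t\le1$, with common constants $M_s$. Then*
$$[w_t]_r\le Ce^{-\gamma t}[w_0]_r\qquad(t\ge1).$$

*Proof.* Let $g$ be a regular $t$-average of $f$, and write $\rho^x=\rho_t(\beta^x)$. We have $\|\rho^x-1\|_{L^2}\le C\sqrt t$, and
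$$\|\rho^x-\rho^y\|_{L^{4/3}}\le\|\rho^x+\rho^y\|_{L^4}\|\log\rho^x-\log\rho^y\|_{L^2}\le C_s|x-y|V_s(x,y).$$
For any constant $c$, the difference of the values of $g-P_tf$ at $x$ and $y$ equals
$$\mathbb E\big[(\rho^x-1)(f(X^x_t)-f(X^y_t))\big]+\mathbb E\big[(\rho^x-\rho^y)(f(X_t^y)-c)\big].$$
So (3.2) gives, for every $q\le2\bar r$,
$$[g-P_tf]_{q(t)+s}\le C_s\big(\sqrt t\,[f]_q+\operatorname{osc}_qf\big),\qquad [g]_{q(t)+s}\le C_s[f]_q.$$

Splitting the unit interval as in Proposition 11, we obtain
$$[w_{j+1}]_r\le C'\big([P_\delta w_j]_r+\sqrt\delta\,[w_j]_r+\operatorname{osc}_rw_j\big)\le\tfrac12[w_j]_r+C\operatorname{osc}_rw_j.$$
Lemma 9 with $a=0$ proves the claim at integer times. Any $t\ge1$ is reached from an integer by two steps with lengths in $[\frac12,1]$. Each such step increases $[\,\cdot\,]_r$ by at most a fixed factor. ∎

**Lemma 13.** *Let $f\in\mathcal L\cap C^1$. Suppose that $df(X_t^x)=g_t\,dt+Z_t\,dW_t$, with $g$ and $Z$ square integrable on each $\Omega\times(0,T)$. Then $Z=G^*\nabla f(X^x)$ almost everywhere.*

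*Proof.* Fix $e\in\Xi$ and set
$$D_\delta(y)=\delta^{-1}\mathbb E[f(X^{y,e}_\delta)-f(X^y_\delta)]=\delta^{-1}\mathbb E[(\rho_\delta(e)-1)f(X^y_\delta)].$$
By the last part of (H2), $D_\delta(y)\to\langle\nabla f(y),Ge\rangle$ for every $y$. The required uniform integrability follows from (H1) and Girsanov's theorem.

Let $\rho_{t,\tau}=\rho_\tau(e)/\rho_t(e)$. The Markov property and Itô's isometry give
$$D_\delta(X^x_t)=\frac1\delta\,\mathbb E\Big[\int_t^{t+\delta}\rho_{t,\tau}\langle Z_\tau,e\rangle\,d\tau+(\rho_{t,t+\delta}-1)\int_t^{t+\delta}g_\tau\,d\tau\,\Big|\,\mathcal F_t\Big].$$
Since $\|\rho_{t,\tau}-1\|_{L^2}=O(\sqrt\delta)$, the right side tends to $\langle Z_t,e\rangle$ in $L^1(\Omega\times(0,T))$. Compare the two limits for a countable dense set of $e$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Necessity.** Take $\psi(x,z)=f(x)$, with $f$ bounded and Lipschitz. A Markov solution satisfies $v=P_1v+\int_0^1P_tf\,dt-\lambda$. Integrating against any invariant measure $\mu$ gives $\mu(f)=\lambda$. If a solution exists for every such $f$, all invariant measures therefore coincide.

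From now on the invariant measure is unique.

**Step 1: a uniform Lipschitz bound.** Let $\phi\in\mathcal L$ and $\tau\in[0,1)$. By Proposition 11, (3.5) and Lemma 5, the sequence $f_j=S_{j+\tau}\phi$ satisfies the hypotheses of Lemma 9, with $a$ independent of $\phi$ and $\tau$. By (6.3), $[f_0]_r\le C(1+[\phi]_{r/2})$. Hence, for every $r\le\bar r$,
$$[S_t\phi]_r\le C\big(1+e^{-\gamma t}[\phi]_{r/2}\big)\qquad(t\ge0). \tag{7.1}$$

**Step 2: any two solutions merge.** Let $\phi,\tilde\phi\in\mathcal L$. Put $w_t=S_t\phi-S_t\tilde\phi$ and $M=\sup_t[w_t]_r<\infty$. Iterating Lemma 8 gives
$$\mathcal O_n(w_{jn})\le(1-\theta_n)^j\mathcal O_n(w_0)+C_1e^{-\gamma_0n}M.$$
By (3.1), (3.3) and (5.1),
$$\operatorname{osc}_rw_t\le CM\big(\theta_n^{-1}e^{-\theta_n\lfloor t/n\rfloor}+e^{-\gamma_0n}\big).$$
For large $t$ take $n=\lceil\log t/(2K^2)\rceil$. Then $\theta_n\ge ct^{-1/2}$, and so $\operatorname{osc}_rw_t\le CMt^{-\alpha}$ with $\alpha=\gamma_0/(2K^2)$.

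For $t'\ge t$, (3.3) gives $|w_{t'}-w_t(0)|_r\le C\operatorname{osc}_rw_t$. Hence $w_t(0)$ has a limit $c$, and
$$|w_t-c|_r\le CMt^{-\alpha}. \tag{7.2}$$

**Step 3: existence.** Put $u_t=S_t0-(S_t0)(0)$. Apply Step 2 to $\phi=S_\tau0$ and $\tilde\phi=0$. By (7.1), $M$ is bounded independently of $\tau$. So $u_t$ is Cauchy for $|\cdot|_r$ as $t\to\infty$. Its limit $v$ belongs to $\mathcal L$, again by (7.1).

The function $S_\tau u_t-u_{t+\tau}$ is constant. Letting $t\to\infty$ and using (3.3), we find that $S_\tau v-v$ is a constant $c(\tau)$. The function $c$ is additive, and it is locally bounded by (3.5). Thus $c(\tau)=\lambda\tau$, and $(v,\lambda)$ is a Markov solution.

**Step 4: convergence and uniqueness.** For $\phi\in\mathcal L$, (7.2) with $\tilde\phi=v$ gives $|\mathcal E_t|_r\le Ct^{-\alpha}$.

Now let $\phi\in\mathcal C$, let $\varepsilon>0$, and let $\mathcal K\subset H$ be compact. Approximate $\phi$ on $\mathcal K$ by a Lipschitz function, extend it to $H$, and truncate. This gives a bounded Lipschitz $\tilde\phi$ with $|\tilde\phi|_{\bar r}\le|\phi|_{\bar r}$ and $|\phi-\tilde\phi|\le\varepsilon$ on $\mathcal K$. Then
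$$|S_t\phi-S_t\tilde\phi|(x)\le\varepsilon+2|\phi|_{\bar r}\sup_\beta\big(\mathbb E^\beta V_{2\bar r}(X^x_t)\big)^{1/2}\,\mathbb P^\beta(X^x_t\notin\mathcal K)^{1/2}.$$
By Lemma 5 this can be made arbitrarily small, uniformly for $t\ge1$ and $x$ in a bounded set. So $S_t\phi-\lambda t-v$ converges to a constant, uniformly on bounded sets.

If $(v',\lambda')$ is another Markov solution, take $\phi=v'$. Then $v'-v+(\lambda'-\lambda)t$ converges to a constant. Hence $\lambda'=\lambda$ and $v'-v$ is constant.

**Step 5: regularity.** For $\phi\in\mathcal L$ and $\delta\le\min(t,1)$, apply (6.2) and (7.1) with exponent $r/2$. This gives
$$[S_t\phi-P_\delta S_{t-\delta}\phi]_r\le C_\phi\sqrt\delta. \tag{7.3}$$
By Proposition 6, $P_\delta S_{t-\delta}\phi\in C^1$. Letting $\delta\to0$ shows that $S_t\phi\in C^1$. In particular $v\in C^1$.

Applying (7.3) to $\phi$ and to $v$ also gives
$$[\mathcal E_t]_r\le C\sqrt\delta+[P_\delta\mathcal E_{t-\delta}]_r.$$
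By Proposition 6 the last term tends to $0$ as $t\to\infty$. Thus $\|\mathcal E_t\|_r\to0$, which completes (ii).

Lemma 13 gives $Z=G^*\nabla v(X^x)$. Taking expectations in (1.2) shows that $(v,\lambda)$ is a mild solution.

Conversely, let $(v',\lambda')$ be a mild solution. Then
$$v'(X_t^x)+\int_0^t[\psi(\cdot,G^*\nabla v')(X^x_\tau)-\lambda']\,d\tau$$
is a square-integrable martingale. Martingale representation and Lemma 13 show that $(v',\lambda')$ is a Markov solution. This completes (i).

**Step 6: exponential rates.** Let $\psi$ be smooth, and put $w_t=S_t\phi-S_tv$. For $t\le1$, the function $w_{\tau+t}$ is the $t$-average of $w_\tau$ with drifts
$$\beta^x=\int_0^1\psi_z\big(X^x,\sigma Z^x+(1-\sigma)\tilde Z^x\big)\,d\sigma.$$
Here $Z^x$ and $\tilde Z^x$ come from (2.1) with terminal functions $S_\tau\phi$ and $v$.

The bounds (6.1) and (7.1) hold for arbitrarily small exponents. Together with (H1) they give (6.4), uniformly in $\tau$. Lemma 12 therefore gives exponential decay of $[w_t]_r$. As in Step 2, $\|\mathcal E_t\|_r\le C[w_t]_r$. The rate is independent of $\phi$: Lemma 12 uses only finitely many exponents, and for these (7.1) gives bounds independent of $\phi$ once $\tau$ is large.

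For the closed loop, $P^b_tf(x)=\mathbb E^{\beta^x}f(X^x_t)$ with
$$\beta^x=b(X^x)=\psi_z(X^x,\tilde Z^x).$$
These drifts satisfy (6.4) by (6.1), although $b$ itself is only known to be continuous. Lemma 12 gives $[P^b_tf]_r\le Ce^{-\gamma t}[f]_r$ for $t\ge1$.

The semigroup $P^b_t$ is Feller. By Lemma 5 it has an invariant measure $\mu_b$, with $\mu_b(V_r)\le B$. Now (3.1) yields $|P_t^bf-\mu_b(f)|_r\le C[P^b_tf]_r$. This proves the stated estimate, and with it the uniqueness of $\mu_b$. ∎

**Proof of Corollary 2.** The Hamiltonian satisfies (D). For a control $a$, put $\beta=R(X^x,a)$. Equation (1.2) gives
$$\mathbb E^\beta\!\int_0^T\!L(X^x_t,a_t)\,dt=\lambda T+v(x)-\mathbb E^\beta v(X^x_T)+\mathbb E^\beta\!\int_0^T\!\big[L(X^x_t,a_t)+\langle Z_t,\beta_t\rangle-\psi(X^x_t,Z_t)\big]dt.$$
The term $\mathbb E^\beta v(X^x_T)$ is bounded in $T$, by Lemma 5. The last integrand is nonnegative. It vanishes for a minimizing feedback, and such a feedback exists by measurable selection. Divide by $T$ and let $T\to\infty$.

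If $\psi$ is differentiable in $z$, every minimizer $a$ satisfies $R(x,a)=\psi_z(x,z)$. So the optimal drift is $b$. ∎

## 8. Proof of Theorem 3

Let $r=\bar r$.

**Compactness.** Put $e^x_t=\exp(-\int_0^t\ell(X^x_\tau)\,d\tau)$. By (H1), for $t\le1$,
$$\|e^x_t-1\|_{L^2}\le C_s\,t\,V_s(x),\qquad \|e^x_t-e^y_t\|_{L^2}\le C_s\,t\,|x-y|V_s(x,y).$$
With (3.2) this gives
$$\|(T_t-P_t)f\|_{q(t)+s}\le C_s\,t\,\|f\|_q\qquad(q\le2\bar r). \tag{8.1}$$
Using the intermediate exponent $r'$ of Proposition 11, we see that $T_1-T_{1-\delta}P_\delta$ has norm $O(\delta)$ on $\mathcal L_r$. So $T_1$ is compact.

**The eigenfunction.** Jensen's inequality and Lemma 5 give $T_n1(0)\ge e^{-Cn}$. Hence the spectral radius of $T_1$ is a positive number $e^{-\lambda}$. The cone of nonnegative functions is closed and generates $\mathcal L_r$. The Krein–Rutman theorem therefore gives $h_0\ge0$, $h_0\ne0$, with $T_1h_0=e^{-\lambda}h_0$.

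The function $h=\int_1^2e^{\lambda t}T_th_0\,dt$ is nonzero and satisfies $T_th=e^{-\lambda t}h$ for all $t$. Since $T_1$ maps $\mathcal L_q$ into $\mathcal L_{q(1/2)}$, we have $h\in\mathcal L$. By (8.1), $e^{\lambda\delta}P_\delta h\to h$ in $\mathcal L_r$, so $h\in C^1$.

Full support gives $P_nh(x)\to\mu(h)>0$. Thus $T_nh(x)>0$ for large $n$, and $h>0$ everywhere. Moreover, $h$ is bounded away from zero on bounded sets. Indeed, $h(x)=e^\lambda\mathbb E[e_1^xh(X_1^x)]$. For $x$ in a bounded set, with probability at least $\frac12$, the point $X^x_1$ lies in a fixed compact set and $e^x_1$ exceeds a fixed positive number.

**The gap.** Let $\hat P_tg=e^{\lambda t}T_t(hg)/h$. This is a Feller Markov semigroup. Its path laws have the strictly positive densities
$$M_t=e^{\lambda t}e_t^x\,h(X^x_t)/h(x).$$

Put $\hat V=V_r/h\ge cV_{r/2}$. For $t\le1$ we have $\hat P_t\hat V\le CV_{r(t)}/h$, and hence $\hat P_1\hat V\le\frac12\hat V+C$. Also $M_1$ is bounded in $L^2$ for bounded $x$. As in Lemma 5, we obtain an invariant measure $\hat\mu$ with $\hat\mu(\hat V)<\infty$. It has full support, because every nonempty open set is reached from every point.

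The functional $\pi(f)=\hat\mu(f/h)$ is bounded on $\mathcal L_r$. It satisfies $\pi T_t=e^{-\lambda t}\pi$ and $\pi(h)=1$. By compactness, (2.2) follows once we exclude eigenvalues $\zeta e^{-\lambda}$, with $|\zeta|=1$, of $T_1$ on $\ker\pi$. Non-integer times are handled as in Lemma 12.

Let $f$ be such an eigenfunction, and put $g=f/h$. Then $\hat P_1g=\zeta g$ and $|g|\le C\hat V$. The Lyapunov bound shows that $g$ is bounded. For the stationary $\hat P$-process,
$$\hat{\mathbb E}|g(X_1)-\zeta g(X_0)|^2=0.$$
Equivalence of the path laws gives $P_1g=\zeta g$, $\hat\mu$-almost everywhere. By continuity and full support this holds everywhere. Since $P_ng\to\mu(g)$ pointwise, $g$ is constant. Then $g=\pi(f)=0$, a contradiction.

**The control problem.** Duhamel's formula gives $P_th=h+\int_0^tP_\tau((\ell-\lambda)h)\,d\tau$. By martingale representation and Lemma 13,
$$dh(X)=((\ell-\lambda)h)(X)\,dt+G^*\nabla h(X)\,dW.$$
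Itô's formula for $v=-\log h$ now gives (1.2). It also shows that $M=\rho(a^*)$, where $a^*=-G^*\nabla v(X^x)$.

For any admissible $a$ we have the standard entropy identity $\frac12\mathbb E^a\int_0^T|a|^2dt=\mathbb E^a\log\rho_T(a)$. Jensen's inequality and (2.2) then give
$$\mathbb E^a\int_0^T\Big(\ell(X^x_t)+\frac12|a_t|^2\Big)dt\ge-\log\mathbb Ee^x_T=\lambda T+O(1).$$
For $a=a^*$, the left side equals $\lambda T+v(x)+\hat P_T(\log h)(x)$. This is at most $\lambda T+O(1)$, because $\log h\le C\hat V$. ∎

## 9. The examples

### 9.1 Navier–Stokes: proof of Theorem 4(a)

Write $\|\zeta\|_1=\|\nabla\zeta\|_{L^2}$. We use the following known facts.

1. For all small $\epsilon>0$ and all $t\le1$ (see [HM1]),
$$\mathbb EV_\epsilon(X^x_t)\le CV_{\epsilon e^{-\nu t}}(x),\qquad \mathbb E\exp\Big(\epsilon\sup_{t\le1}\Big[|X^x_t|^2+\nu\int_0^t\|X^x_\tau\|_1^2d\tau\Big]\Big)\le CV_\epsilon(x).$$
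2. The solution at time $t>0$ is a $C^1$ function of $(x,W)\in H\times C_0([0,t];\mathbb R^4)$. This function maps bounded sets to bounded subsets of $H^1$. These are standard parabolic estimates for $X-GW$; see [KS, Chapter 2] and [MP, Section 2].
3. For each $x$ and $t>0$, the Malliavin matrix $\mathcal A\mathcal A^*$ is almost surely injective [MP, Section 3].
4. The invariant measure is unique [HM1].
5. With controls in the four forced modes, the deterministic equation is approximately controllable in the $L^2$ norm of the velocity [AS]; see also [NPX, Section 1.2].

Let $\zeta=X^{y,k}-X^x$. Then
$$\partial_t\zeta=\nu\Delta\zeta-u(X^{y,k})\cdot\nabla\zeta-u(\zeta)\cdot\nabla X^x+Gk.$$
The first transport term is orthogonal to $\zeta$. For the second, the Ladyzhenskaya and Young inequalities give
$$|\langle u(\zeta)\cdot\nabla X^x,\zeta\rangle|\le C\|X^x\|_1|\zeta|^{3/2}\|\zeta\|_1^{1/2}\le\nu\|\zeta\|_1^2+C\|X^x\|_1^{4/3}|\zeta|^2.$$
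Therefore
$$|\zeta_t|\le\Lambda_t\Big(|x-y|+\int_0^t|Gk|\,d\tau\Big),\qquad \Lambda_t=\exp\Big(C\int_0^t\|X^x_\tau\|_1^{4/3}d\tau\Big). \tag{9.1}$$
Since $4/3<2$, fact 1 gives $\|\Lambda_1\|_{L^p}\le C_{p,s}V_s(x)$ for all $p$ and $s>0$. This proves (H1).

Now take $y=x$ and $k\equiv e$. Testing the equation against smooth functions and using (9.1) shows that $\zeta_t/t\to Ge$ weakly. Also, (9.1) gives $\limsup|\zeta_t|/t\le|Ge|$. So the convergence is strong, and it is dominated by $\Lambda_1|Ge|$. The rest of (H2) follows from fact 2, because the derivative of a compact map is compact. Fact 3 is (H3), and fact 4 gives uniqueness.

The support of $\mu$ is closed and invariant under the controlled flow. By fact 5 it is dense for the $H^{-1}$ norm of the vorticity. For $\delta>0$, the unforced time-$\delta$ map is continuous from $H^{-1}$ to $H$. So the support contains the image of every $y\in H$ under this map. Letting $\delta\to0$ shows that it contains $y$. ∎

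### 9.2 The class of [DHT], and proof of Theorem 4(b)

Suppose that $e^{tA}$ is compact for $t>0$, that $\|e^{tA}\|\le e^{-ct}$ with $c>0$, and that $\|e^{tA}G\|_{HS}\le Ct^{-\vartheta}$ with $\vartheta<\frac12$. Let $F$ be bounded, Lipschitz and Gâteaux differentiable, with strongly continuous derivative. This includes the setting of [DHT], with no invertibility of $G$. We check (H1) and (H2), taking for $\omega$ the stochastic convolution in $E=C([0,t];H)$.

For $t\le1$,
$$|X_t^x|^2\le(1+ct/2)|e^{tA}x+\omega_t|^2+C.$$
The covariance of $\omega_t$ has bounded trace, and its norm is at most $t\|G\|^2$. So, for small $a>0$,
$$\mathbb Ee^{a|y+\omega_t|^2}\le C\exp\frac{a|y|^2}{1-2at\|G\|^2}.$$
This gives the first part of (H1), with $\eta$ small and $\kappa=\min(c,1)$. The other two parts follow from Fernique's theorem and Gronwall's lemma.

Gâteaux differentiability of $\Phi$, with strongly continuous derivative, follows from the contraction principle with parameters [FT]. The integrals $\int_0^te^{(t-\tau)A}g_\tau\,d\tau$ with $|g|\le C$ lie in a compact set. This gives the compactness statements for $\Phi$ and $J$.

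Since the Jacobian $J_\tau$ at time $\tau>0$ is compact, strong convergence of $\nabla F(X'_\tau)$ to $\nabla F(X_\tau)$ implies
$$\|(\nabla F(X'_\tau)-\nabla F(X_\tau))J_\tau\|\to0.$$
Gronwall's lemma then gives norm continuity of $J$. Finally, $X^{x,e}_t-X^x_t=\int_0^te^{\tau A}Ge\,d\tau+O(t^2)$. So (H2) holds.

We have $\mathcal Ak=\int_0^tJ_{\tau,t}Gk_\tau\,d\tau$, where $J_{\tau,t}$ is the linearized flow. If $\zeta$ is orthogonal to the range of $\mathcal A$, then $p_\tau=J_{\tau,t}^*\zeta$ satisfies $G^*p_\tau=0$ on $[0,t]$. In particular, (H3) holds whenever $G$ has dense range.

In example (b), $p$ solves $-\partial_\tau p=\partial_\xi^2p+f'(X)p$ and vanishes on $(0,t)\times O$. Unique continuation for heat equations with bounded potential [FI] gives $p=0$. So $\zeta=0$, and (H3) holds.

The heat equation with a globally Lipschitz nonlinearity is approximately controllable from $O$ in any positive time [FPZ]. Every $Ik$ lies in the support of the law of $\omega$. Hence every transition probability at time $1$, and so every invariant measure, has full support.

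For bounded Lipschitz $g$, (3.2) and (4.1) give $\sup_t[P_tg]_r<\infty$. The time averages of $P_tg$ are therefore equicontinuous. For an ergodic measure $\mu$, they converge to $\mu(g)$ at $\mu$-almost every point, and hence everywhere. So there is only one ergodic measure, and thus only one invariant measure. ∎

### 9.3 Hypoellipticity cannot be dropped

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Consider in $\mathbb R^2$
$$dX^1=-X^1dt+dW,\qquad dX^2=\big(-X^2+2\chi(X^1)\tanh X^2\big)dt.$$
This belongs to the class of Section 9.2, so (H1) and (H2) hold. The stationary mean of $\chi(X^1)$ is less than $\frac12$. Hence $X^2_t\to0$ almost surely, and the invariant measure is unique.

Take $\psi(x,z)=bz+\tanh x_2$, with $b$ a constant. By Lemma 5, a Markov solution would satisfy, for every initial point,
$$\lambda=\lim_{T\to\infty}\frac1T\,\mathbb E^b\int_0^T\tanh X^2_t\,dt.$$
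Starting from $x_2=0$ gives $\lambda=0$. Starting from $x_2>0$, the inequality $\tanh y\ge y/(1+y)$ gives
$$\frac d{dt}\log X^2\ge-1+2\chi(X^1)-2\tanh X^2.$$
Since $X^2$ is bounded above, $\lambda\ge\mathbb E\chi(\zeta)-\frac12$, where $\zeta$ is normal with mean $b$ and variance $\frac12$. This is positive for large $b$. So no Markov solution exists.

## References

[AS] A. Agrachev, A. Sarychev, Controllability of 2D Euler and Navier–Stokes equations by degenerate forcing, *Comm. Math. Phys.* 265 (2006).

[DHT] A. Debussche, Y. Hu, G. Tessitore, Ergodic BSDEs under weak dissipative assumptions, *Stochastic Process. Appl.* 121 (2011); arXiv:1004.1571.

[DPD] G. Da Prato, A. Debussche, Dynamic programming for the stochastic Navier–Stokes equations, *M2AN* 34 (2000).

[EPQ] N. El Karoui, S. Peng, M.-C. Quenez, Backward stochastic differential equations in finance, *Math. Finance* 7 (1997).

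[FHT] M. Fuhrman, Y. Hu, G. Tessitore, Ergodic BSDEs and optimal ergodic control in Banach spaces, *SIAM J. Control Optim.* 48 (2009).

[FI] A. Fursikov, O. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[FPZ] C. Fabre, J.-P. Puel, E. Zuazua, Approximate controllability of the semilinear heat equation, *Proc. Roy. Soc. Edinburgh A* 125 (1995).

[FT] M. Fuhrman, G. Tessitore, Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control, *Ann. Probab.* 30 (2002).

[GM] B. Goldys, B. Maslowski, Ergodic control of semilinear stochastic equations and the Hamilton–Jacobi equation, *J. Math. Anal. Appl.* 234 (1999).

[GSS] F. Gozzi, S. Sritharan, A. Święch, Bellman equations associated to the optimal feedback control of stochastic Navier–Stokes equations, *Comm. Pure Appl. Math.* 58 (2005).

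[GT] G. Guatteri, G. Tessitore, Ergodic BSDEs with multiplicative and degenerate noise, *SIAM J. Control Optim.* 58 (2020); arXiv:1910.05028.

[HL] Y. Hu, F. Lemonnier, Ergodic BSDE with unbounded and multiplicative underlying diffusion and application to large time behaviour of viscosity solution of HJB equation, *Stochastic Process. Appl.* 129 (2019).

[HM1] M. Hairer, J. Mattingly, Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing, *Ann. of Math.* 164 (2006).

[HM2] M. Hairer, J. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations, *Ann. Probab.* 36 (2008).

[HM3] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).

[HMR] Y. Hu, P.-Y. Madec, A. Richou, A probabilistic approach to large time behavior of mild solutions of HJB equations in infinite dimension, *SIAM J. Control Optim.* 53 (2015).

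[KNS] S. Kuksin, V. Nersesyan, A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, *Geom. Funct. Anal.* 30 (2020).

[KS] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.

[LLS] R. Liu, K. Lu, L. Shi, Polynomial mixing for the 3D damped cubic nonlinear Schrödinger equation with degenerate noise, arXiv:2609.08645.

[LLT] X. Lin, M. Lise, N. Touzi, Path-dependent ergodic optimal control and backward stochastic differential equations, arXiv:2606.06757.

[MP] J. Mattingly, É. Pardoux, Malliavin calculus for the stochastic 2D Navier–Stokes equation, *Comm. Pure Appl. Math.* 59 (2006).

[NPX] V. Nersesyan, X. Peng, L. Xu, Large deviations principle via Malliavin calculus for the Navier–Stokes system driven by a degenerate white-in-time noise, arXiv:2201.12977.
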